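\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst,fullpage,palatino}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\fk}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ovl}{\overline}
\newcommand{\wtd}{\widetilde}
\newcommand{\bk}[1]{\langle {#1}\rangle}
\newcommand{\Rbb}{\mathbb R}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Bbr}{\mathbb B}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}
\newcommand{\ff}{\mathbf f}
\newcommand{\sL}{\mathsf L}

\title{Optimal energy bounds for intertwining operators\\ of WZW-models and regular unitary VOAs}
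\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\sloppy
\setcounter{section}{-1}
\maketitle

\begin{abstract}
We prove that for a regular completely unitary VOA, every intertwining field of conformal weight $h$ satisfies energy bounds of order $0$, $h-\frac12$, $\frac12$ or $h-1$, according as $h$ lies in $[0,\frac12]$, $[\frac12,1]$, $[1,\frac32]$ or $[\frac32,\infty)$. This function cannot be lowered at any rational $h$. For the $26$-dimensional primary field of the type $F_4$ WZW-model, the exact order is $\frac1{10}$ at level $1$, $\frac1{22}$ at level $2$, and $0$ at all higher levels.
\end{abstract}

\tableofcontents

\section{Introduction}

Wassermann's computation of Connes fusion for loop groups of type $A$ \cite{Was98} rests on the fact that certain smeared primary fields are bounded operators. In other models one settles for \emph{polynomial energy bounds} \cite{CKLW18}: the modes of the field are dominated by a power $(1+L_0)^r$ of the energy. We call $r$ the \emph{order}. Such bounds were proved for the Virasoro discrete series in \cite{Loke94}, and for WZW-models of various Lie types in \cite{TL04,Gui19b,Gui20b}. The last type was treated by Gui \cite{Gui20c}. He showed that the intertwining operators of $V^l_{\fk f_4}$ with charge space $L_{\fk f_4}(\lambda_4,l)$ are energy-bounded, where $\lambda_4$ is the highest weight of the $26$-dimensional representation. The existence of polynomial bounds is now known much more generally. The preprint \cite{OAI26} obtains them for all intertwining operators of strongly rational unitary VOAs. Wang and Yang \cite{WY26} obtain them for the vacuum module of every simple unitary VOA; see also \cite{HT26}.

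Less is known about the order. Carpi, Tanimoto and Weiner \cite{CTW22} showed that a primary vertex operator of weight $d>1$ has order at least $d-1$. In the strongly rational case, quasi-primary vertex operators of integral weight $d\geq2$ attain the order $d-1$ \cite[Sec.~3]{OAI26}. For charged fields, the published orders known to us concern special cases. Examples are the bounded fields of \cite{Was98}, the free boson fields of weight at most $\frac12$ (see \cite{Reh97}), and the linearly bounded fields of \cite{Gui19b}.

In this article we find the optimal order as a function of the conformal weight. Put $\delta(h)=\mathrm{dist}(h,\Zbb)$ and
\begin{align}\label{eq:r}
r(h)=\max\Big\{\frac{h-\delta(h)}2,\ h-1\Big\}=
\begin{cases}
0,&0\leq h\leq\frac12,\\
h-\frac12,&\frac12\leq h\leq1,\\
\frac12,&1\leq h\leq\frac32,\\
h-1,&h\geq\frac32.
\end{cases}
\end{align}
Our main result (Thm.~\ref{main}) is that every intertwining field of weight $h$ has order $r(h)$, with no loss in the exponent. It applies to all charge spaces of all WZW-models, and to every regular completely unitary VOA. We also show that $r(h)$ is attained at every rational $h$, and that it is the exact order of the $F_4$ primary fields of \cite{Gui20c} at every level (Thm.~\ref{sharp}). One might hope that $r(h)$ is the exact order of \emph{every} primary field. This is true for $h\notin(\frac12,\frac32)$, but it fails for a weight $1$ field of $V^7_{\fk{sl}_9}$. So in the middle range the exact order is not a function of $h$, and we do not compute it for each individual field.

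The upper bound is proved by cutting the circle into cells adapted to a given vector of energy $E$. There are three steps.
\begin{enumerate}
\item Positivity of fusion gives a sum rule that bounds a charged field by vertex operators. Hence a cell of length $\eps$ contributes $O(\eps^{1-h})$, provided that its local energy is $O(\eps^{-1})$ (section \ref{sec:local}).
\item We move the circle to a nearby curve, chosen by a variational problem. The moved vector admits cells of lengths $\eps_j$ with local energies $O(\eps_j^{-1})$ and $\sum\eps_j^{-1}=O(E)$ (section \ref{sec:ext}).
\item Because of the braiding phase $e^{2\pi ih}$, the contributions of the cells add up in the $\ell^p$ norm with $1/p=1-\delta(h)$ (section \ref{sec:upper}).
\end{enumerate}
The two terms in \eqref{eq:r} come from $\sqrt E$ cells of equal length and from one cell of length $1/E$.

We borrow several tools. The commutator descent in section \ref{sec:point} goes back to Buchholz \cite{Buc90}, and is used for VOAs in \cite{CTW22,OAI26}. The operators of section \ref{sec:curves} are special cases of the annulus operators of Henriques and Tener \cite{HT25}; moving curves also appear in \cite{WY26}. The passage from global to local bounds by diffeomorphisms, and the lower bound $h-1$, follow \cite{CTW22}. The commuting fields in section \ref{sec:lower} come from the diagonal construction of \cite{LR95,HK07}.

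\section{Energy-bounded intertwining operators}

Our conventions for unitary VOAs are those of \cite{CKLW18,Gui19a}. Inner products are antilinear in the second variable. Throughout, $V$ is a regular unitary VOA of CFT type with central charge $c$. We assume that $V$ is \textbf{completely unitary}: its irreducible modules are unitarizable, and the canonical Hermitian forms on fusion products are positive. This holds for tensor products of unitary affine, lattice and $c<1$ Virasoro VOAs \cite[Thm.~I]{Gui20a}, which covers all our examples. By the main theorem of \cite{OAI26} it is automatic.

A module $M$ will be a finite orthogonal sum of irreducible unitary modules. Let $\mc H_M$ be its completion and $\mc H^\infty_M$ the space of smooth vectors for $L_0$. Let $P_E$ be the spectral projection of $L_0$ for $[0,E]$, and put $M^{\leq E}=P_EM$. If $\mc Y$ is an intertwining operator with charge space $W$ and $w\in W$, we write
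\begin{align*}
\mc Y[w,x]=\mc Y(z^{L_0}w,z)=\sum_{n\in\Rbb}w_ne^{-inx}\qquad(\log z=ix).
\end{align*}
Thus $w_n$ lowers the energy by $n$, and $\partial_x\mc Y[w,x]=i\mc Y[(L_{-1}+L_0)w,x]$. We say that $\mc Y(w,z)$ has \textbf{order} $r\geq0$ if there are $C,t$ with
\begin{align*}
\|w_n\psi\|\leq C(1+|n|)^t\|(1+L_0)^r\psi\|
\end{align*}
for all $n$ and all $\psi$ in the source space. Let $\ord(w)$ be the infimum of those $r$ that work for all $\mc Y$ with charge space $W$. For a smooth compactly supported $\ff:\Rbb\to W^{\leq h}$, put $\mc Y[\ff]=\int\mc Y[\ff(x),x]dx$. If $\mc Y$ is energy-bounded, this operator is continuous between the spaces of smooth vectors.

\begin{thm}\label{main}
Let $\mc Y$ be an intertwining operator of $V$ with charge space $W$, and let $w\in W$ be homogeneous of weight $h$. There is a constant $C$ such that, for all $n$ and all $\psi$ in the source space,
\begin{align*}
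\|w_n\psi\|\leq C\big\|(1+n^2+L_0)^{r(h)}\psi\big\|.
\end{align*}
In particular $\mc Y(w,z)$ has order $r(h)$.
\end{thm}

All conformal weights are rational \cite{DLM00}. So part (b) of the next theorem says that the function $r(h)$ is optimal. Here ``primary'' means Virasoro primary.

\begin{thm}\label{sharp}
(a) If $w$ is primary of weight $h>1$ and $\mc Y(w,z)\neq0$, then $\mc Y(w,z)$ has no order $r<h-1$. Hence $\ord(w)=r(h)$ for every non-zero primary $w$ with $h\notin(\frac12,\frac32)$.

(b) For each rational $h\geq0$, some module of a lattice VOA contains a primary vector $w$ of weight $h$ with $\ord(w)=r(h)$.

(c) Let $w\neq0$ be a lowest energy vector of $L_{\fk f_4}(\lambda_4,l)$. Then $\ord(w)$ is $\frac1{10}$ for $l=1$, $\frac1{22}$ for $l=2$, and $0$ for $l\geq3$.

(d) The lowest energy vectors $w$ of the $V^7_{\fk{sl}_9}$-module associated with $S^3\Cbb^9$ have weight $1$ and satisfy $\ord(w)<\frac12=r(1)$.
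\end{thm}

We write $A\lesssim B$ for $A\leq CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. The constant may depend on the modules, the fields, and the number of derivatives taken. It never depends on energies, mode indices, cells, curves, or the vectors acted on.

We use the following standard facts; see \cite{Hua05} and \cite{Gui19a,Gui19c,Gui22}. The modules form a unitary ribbon fusion category, whose associators we suppress. Its morphisms are bounded operators. Products of intertwining operators converge, and extend to multivalued holomorphic functions of distinct non-zero points.
\begin{enumerate}
\item[(F1)] There are intertwining operators $\mc L$ of type $\binom{W\boxtimes M}{W~M}$, natural in $M$. Every intertwining operator with charge space $W$ and source space $M$ is $t\mc L$ for a unique morphism $t$.
\item[(F2)] Each $\mc Y$ has an adjoint $\mc Y^\dagger$, whose charge space is the contragredient module $\ovl W$. If $w\in W^{\leq h}$, then $w_n^*$ is the $(-n)$-th mode of $\mc Y^\dagger$ at a vector $w^\dagger\in\ovl W^{\leq h}$. If $w$ is quasi-primary, $w^\dagger$ is $\ovl w$ up to a phase. For $0<z_2-z_1<z_1$,
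\begin{align*}
\mc L^\dagger(\ovl w_2,z_2)\mc L(w_1,z_1)=Y_M\big(\mc E(\ovl w_2,z_2-z_1)w_1,z_1\big),
\end{align*}
where $\mc E$, of type $\binom V{\ovl W~W}$, is the adjoint of the creation operator of $W$. Equivalently, $\mc L^\dagger=(\ev\otimes1_M)\mc L$ for the evaluation morphism $\ev:\ovl W\boxtimes W\to V$.
\item[(F3)] Suppose that the fields are energy-bounded, and that $\ff_1,\ff_2$ are supported in an interval of length less than $2\pi$, with $\ff_1$ to the left of $\ff_2$. Then $\mc L[\ff_2]\mc L[\ff_1]=(\Bbr\otimes1)\mc L[\ff_1]\mc L[\ff_2]$ on smooth vectors, where $\Bbr$ is the unitary braiding.
\end{enumerate}
Fact (F3) is needed only for theorem \ref{sharp}.

\begin{lm}\label{two}
Let $W$ be irreducible, and let $w\in W$ be a non-zero quasi-primary vector of weight $h$. Put $\phi(x)=\mc L[w,x]$, with source space $M$. There are vectors $v_k\in V^{\leq k}$ and a positive multiple $\ovl\phi(x)$ of $\mc L[\ovl w,x]$ with the following property. For each $\psi\in M$ there is a holomorphic function $F$ on $\{|\re(x-y)|<2\pi\}$ such that
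\begin{align}
\bk{\phi(x)\psi|\phi(\ovl y)\psi}&=(-i(x-y))^{-2h}F(x,y)&&(\im x>0>\im y),\label{eq:two1}\\
\bk{\ovl\phi(y)\psi|\ovl\phi(\ovl x)\psi}&=(i(x-y))^{-2h}F(x,y)&&(\im y>0>\im x),\label{eq:two2}
\end{align}
and $(\partial_x^kF)(y,y)=\bk{Y_M[v_k,y]\psi|\psi}$.
\end{lm}

\begin{proof}
Put $z_1=e^{ix}$ and $z_2=e^{iy}$. By (F2), the left side of \eqref{eq:two1} continues near the diagonal to
\begin{align*}
\Big(\sin\frac{x-y}2\Big)^{-2h}\sum_{k\geq0}(e^{i(y-x)}-1)^k\bk{Y_M[u_k,x]\psi|\psi},
\end{align*}
where $u_k\in V$ has weight $k$ and $u_0\neq0$. So $F$ is holomorphic near the diagonal, with Taylor coefficients of the stated form. It extends to the whole convex domain, since $z_1=z_2$ there only when $x=y$.

The same argument for $\mc L[\ovl w,x]$ gives a function $\wtd F$ in \eqref{eq:two2}. The intertwining operators of type $\binom V{W~\ovl W}$ form a one-dimensional space. So skew-symmetry shows that $\wtd F$ is a multiple of $F$, with a factor independent of $\psi$. Taking $y=\ovl x$ and letting $\im x\to0$, we see that both functions are positive multiples of $\|\psi\|^2$ on the diagonal. Hence the factor is positive, and we absorb it into $\ovl\phi$.
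\end{proof}

For homogeneous $\psi$, \eqref{eq:two1} gives $\sum_n\|w_n\psi\|^2e^{2n\tau}=O(\tau^{-2h})$ as $\tau\downarrow0$. So $\phi(f)\psi=\int f(x)\phi(x)\psi\,dx$ converges for $f\in C^\infty_c(\Rbb)$ and $\psi\in M$, and likewise for $\ovl\phi$. Inner products of these vectors are given by the boundary values of \eqref{eq:two1} and \eqref{eq:two2}. In particular, if $f_1,f_2$ are placed as in (F3), then
\begin{align}\label{eq:braid}
\bk{\phi(f_2)\psi|\phi(f_1)\psi}=e^{2\pi ih}\bk{\ovl\phi(\ovl{f_1})\psi|\ovl\phi(\ovl{f_2})\psi}.
\end{align}

\section{Pointwise bounds for vertex operators}\label{sec:point}

Fix a module $M$ and write $Y=Y_M$.

\begin{pp}\label{point}
If $v\in V^{\leq d}$, then $\|P_EY[v,x]P_E\|\lesssim E^d$ for $E\geq1$ and $x\in\Rbb$.
\end{pp}

\begin{proof}
Write $|A|=\|P_EAP_E\|$. By rotation covariance, $|Y[v,x]|$ does not depend on $x$. Since $V$ is $C_2$-cofinite, it is strongly generated by a finite set $S$ \cite{GN03}. We may take each $a\in S$ quasi-primary of weight $d_a\geq1$, with $a_n^*=a_{-n}$. Put $a^-=\sum_{n>0}a_n$ and
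\begin{align*}
\Lambda=\max\Big\{E,\ \max_{a\in S}(|a^-|+|a_0|)^{1/d_a}\Big\}.
\end{align*}

We claim that $|Y(v,1)|\lesssim\Lambda^d$ for $v\in V^{\leq d}$. Use induction on $d$, and let $v=a_{(-k-1)}u$. Then
\begin{align*}
Y(v,1)=\sum_{n\leq0}\binom{-n-d_a}ka_nY(u,1)+Y(u,1)\sum_{n>0}\binom{-n-d_a}ka_n+Y(v',1).
\end{align*}
Here $v'\in V^{\leq d-1}$ comes from moving the modes with $-d_a<n\leq0$ to the left. In the compressions of the first two terms we may insert $P_E$ between the factors. Taking commutators with $L_0$ gives $|\sum_{n>0}n^ja_n|\leq(2E)^j|a^-|$. The claim follows, and it remains to prove $\Lambda\lesssim E$.

Suppose that an operator $A$ lowers the energy by at least $K$, where $1\leq K\leq E$. For $e\leq E$ we have $\|AP_e\|\leq\|A^*P_{e-K}\|$ and $\|A^*P_e\|^2\leq\|AP_e\|^2+|[A,A^*]|$. Iteration gives
\begin{align}\label{eq:descent}
\|AP_E\|^2+\|A^*P_E\|^2\lesssim(E/K)\,|[A,A^*]|.
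\end{align}

Fix $a\in S$, of weight $d$. Skew-symmetry gives $a_{(0)}a\in L_{-1}V$. So $[a_m,a_{-n}]$ is a fixed finite combination of terms $m^\alpha n^\beta b_{m-n}$, where $b$ has weight $e\leq2d-2$ and $\alpha+\beta\leq2d-1-e$. Let $J$ be a set of integers in $[K,2K)$, and put $A=\sum_{n\in J}a_n$. The sum $\sum_{m,n\in J}m^\alpha n^\beta b_{m-n}$ is the integral of $Y[b,x]$ against a product of two trigonometric polynomials. By Cauchy--Schwarz, this product has $L^1$ norm $\lesssim\#J\cdot K^{\alpha+\beta}$. Hence $|[A,A^*]|\lesssim\#J\cdot K\Lambda^{2d-2}$, and
\begin{align*}
\|AP_E\|+\|A^*P_E\|\lesssim(\#J\cdot E)^{1/2}\Lambda^{d-1}.
\end{align*}
Summing over dyadic $K\leq E$ gives $|a^-|\lesssim E\Lambda^{d-1}$.

For $n=\lfloor\sqrt E\rfloor$ we also get $\|a_{\pm n}P_E\|\lesssim E^{1/2}\Lambda^{d-1}$, while \eqref{eq:descent} gives $\|L_{\pm n}P_E\|\lesssim E$. The relation
\begin{align*}
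[L_{-n},a_n]=-nd\,a_0+\sum_{k\geq1}\binom{1-n}{k+1}(L_ka)_0
\end{align*}
now yields $|a_0|\lesssim E\Lambda^{d-1}+\sum_{k=1}^dn^k\Lambda^{d-k}\lesssim E\Lambda^{d-1}$. Therefore $\Lambda\lesssim E$.
\end{proof}

It follows that $Y$ is energy-bounded. Decomposing $\psi\in\mc H_M^\infty$ dyadically in energy, we also obtain
\begin{align}\label{eq:form}
|\bk{Y[v,x]\psi|\psi}|\lesssim\tau^{-d}\|(1+\tau L_0)^{d+1}\psi\|^2\qquad(0<\tau\leq1).
\end{align}

\section{The operators $U_\gamma$}\label{sec:curves}

Integrals of periodic functions are taken over one period. For a smooth function $u=\sum\hat u_me^{imx}$, put $T(u)=\sum\hat u_m(L_m-\frac c{24}\delta_{m,0})$. The quantum energy inequality of Fewster and Hollands \cite{FH05} gives
\begin{align}\label{eq:qei}
T(g)\geq-\frac c{48\pi}\int_{g>0}\Big(g+\frac{g'^2}g\Big)\qquad(g\geq0).
\end{align}

A \textbf{curve} is a smooth map $\gamma:\Rbb\to\Cbb$ with $\gamma(x+2\pi)=\gamma(x)+2\pi$ and $\re\gamma'>0$. The \textbf{velocity} of a smooth family $\gamma_s$ is $u_s=\partial_s\gamma_s/\gamma_s'$. We call $\gamma$ \textbf{admissible} if the segment $(1-s)x+s\gamma(x)$, $0\leq s\leq1$, satisfies $\im u_s\leq0$. Real curves are admissible, and so is $x-i\ell(x)$ for smooth periodic $\ell\geq0$. Put
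\begin{align*}
T_\gamma(u)=T(u)-\frac c{48\pi}\int u'\,\frac{\gamma''}{\gamma'}.
\end{align*}

The commutator formula for $L_m$ and $w_n$ can be written as
\begin{align}\label{eq:comm}
[iT(u),\mc Y[\ff]]=\mc Y\big[\sL(u)\ff-(u\ff)'\big],\qquad\sL(u)=\sum_{k\geq0}\frac{u^{(k+1)}}{(k+1)!}\sL_k.
\end{align}
Here $\sL_k=(-i)^kL[k]$, and $L[k]$ are Zhu's square bracket operators \cite{Zhu96}. They are determined by $mL_0+\sum_{k\geq1}\binom{m+1}{k+1}L_k=\sum_{k\geq0}\frac{m^{k+1}}{(k+1)!}L[k]$. They satisfy the Virasoro relations, and $L[k]-L_k$ is a combination of the $L_j$ with $j>k$. So the eigenspaces of $\sL_0$ and of $L_0$ define the same filtration $W^{\leq h}$.

As in \cite{Hua97}, the $\sL_k$ exponentiate to a representation $\mc R$ on $W^{\leq h}$ of the formal coordinate changes $\alpha(t)=a_1t+a_2t^2+\cdots$, with a choice of $\log a_1$. One has $\mc R(a_1t)=a_1^{\sL_0}$, and $t^{k+1}\partial_t$ acts by $\sL_k$. Let $\gamma_x$ be the Taylor series of $\gamma(x+t)-\gamma(x)$, with the principal value of $\log\gamma'$. Put
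\begin{align*}
(fw)_\gamma(x)=f(\gamma(x))\,\gamma'(x)\,\mc R(\gamma_x)^{-1}w.
\end{align*}
For primary $w$ this is $f(\gamma)\gamma'^{1-h}w$.

\begin{pp}\label{annuli}
To each admissible $\gamma$ one can associate an operator $U_\gamma$ on $\mc H_M^\infty$ that commutes with morphisms, with $U_{\mathrm{id}}=1$ and with $U_\gamma\psi$ continuous in $\gamma$. For real $\gamma$ it is an isometric bijection. Moreover:

(a) For any smooth family of admissible curves, $\partial_sU_{\gamma_s}\psi=-iT_{\gamma_s}(u_s)U_{\gamma_s}\psi$.

(b) $U_\gamma T(1)=T_\gamma(1/\gamma')U_\gamma$. With $g=1/\gamma'$, one has $T_\gamma(g)=T(g)+\frac c{48\pi}\int g'^2/g$.

(c) Let $\mc Y$ be energy-bounded. If $\gamma$ is real and $f\in C_c^\infty(\Rbb)$, then $U_\gamma\mc Y[fw]=\mc Y[(fw)_\gamma]U_\gamma$. If $\gamma$ is admissible, the three modules of $\mc Y$ are irreducible, and $w_n\neq0$, then
\begin{align*}
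2\pi\,U_\gamma w_n=\mc Y\big[\chi\cdot(e^{inx}w)_\gamma\big]U_\gamma
\end{align*}
for any $\chi\in C_c^\infty(\Rbb)$ with $\sum_k\chi(x+2\pi k)=1$.
\end{pp}

The proof is in appendix \ref{app}.

\begin{lm}\label{growth}
Let $0<\theta\leq5$ be periodic and $1$-Lipschitz, and let $a\in\{0,1\}$. Suppose that $\im u\leq0$, that $|u^{(j)}|\leq B\theta^{a-j}$ for $j\leq2$, and that $|\gamma''/\gamma'|\lesssim\theta^{-1}$ on the support of $u$. Then
\begin{align*}
\re\bk{-iT_\gamma(u)\psi|\psi}\lesssim B\int\theta^{a-2}\cdot\|\psi\|^2.
\end{align*}
\end{lm}

\begin{proof}
Put $g=-\im u$. For $|t|\leq\theta(x)/2$ we have $0\leq g(x+t)\leq g(x)+tg'(x)+CB\theta(x)^{a-2}t^2$. Taking $t^2=g(x)/(4B\theta(x)^{a-2})$ gives $g'^2\lesssim B\theta^{a-2}g$. Now apply \eqref{eq:qei}. The scalar term of $T_\gamma(u)$ is bounded directly.
\end{proof}

\section{Local energy bounds}\label{sec:local}

Fix a smooth even function $b:\Rbb\to[0,1]$ that equals $1$ on $[-\frac1{20},\frac1{20}]$ and is positive exactly on $(-\frac1{10},\frac1{10})$. The \textbf{cell} with centre $x_0$ and scale $\eps\in(0,1]$ is $I=[x_0-\frac\eps{50},x_0+\frac\eps{50}]$. Let $g_I$ be the periodic extension of $b((x-x_0)/\eps)^2$, and put
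\begin{align*}
H_I=\eps T(g_I),\qquad\|\psi\|_{I,k}=\sum_{j\leq k}\|H_I^j\psi\|.
\end{align*}

\begin{pp}\label{localV}
If $v\in V^{\leq d}$ and $|x-x_0|<\eps/20$, then $|\bk{Y_M[v,x]\psi|\psi}|\lesssim\eps^{-d}\|\psi\|_{I,d+1}^2$.
\end{pp}

\begin{proof}
We may assume that $x_0=0$ and $\sL_0v=dv$. For $0<\eta<1$, put $g=g_I+\eta(1-g_I)$ and $R=\frac1{2\pi}\int g^{-1}\geq1$. Let $\sigma$ be the odd real curve with $\sigma'=1/(Rg)$. Since $\int g'^2/g\lesssim\eps^{-1}$, proposition \ref{annuli}-(b) gives
\begin{align}\label{eq:straight}
U_\sigma L_0U_\sigma^{-1}=R\,(T(g)+\beta),\qquad|\beta|\lesssim\eps^{-1}.
\end{align}
For $|x|<\eps/20$ the map $\sigma$ is linear with slope $1/R$. So (c) gives $U_\sigma Y_M[v,\sigma(x)]U_\sigma^{-1}=R^dY_M[v,x]$ there, as quadratic forms. Apply \eqref{eq:form} to $U_\sigma^{-1}\psi$ with $\tau=\eps/R$. The result is
\begin{align*}
|\bk{Y_M[v,x]\psi|\psi}|\lesssim\eps^{-d}\|(1+\eps T(g)+\eps\beta)^{d+1}\psi\|^2.
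\end{align*}
Now let $\eta\to0$.
\end{proof}

\begin{pp}\label{local}
In the setting of lemma \ref{two} there are $k,t$ such that, for every cell $I$, every smooth $f$ supported in $I$, and every $\psi\in\mc H^\infty_M$,
\begin{align*}
\|\phi(f)\psi\|+\|\ovl\phi(\ovl f)\psi\|\lesssim\eps^{1-h}\,\|f\|_I\,\|\psi\|_{I,k},\qquad\|f\|_I:=\max_{j\leq t}\eps^j\|f^{(j)}\|_\infty.
\end{align*}
Moreover, all intertwining operators are energy-bounded.
\end{pp}

\begin{proof}
First let $\psi\in M$. The function $f_0(x)=b(\frac5{2\eps}(x-x_0))$ equals $1$ on $I$, and is supported where proposition \ref{localV} applies. Put
\begin{gather*}
\mu_+(q)=\|\phi(f_0e^{-iqx})\psi\|^2,\qquad\mu_-(q)=\|\ovl\phi(f_0e^{iqx})\psi\|^2,\\
F_0(s)=\int f_0(y+s)f_0(y)F(y+s,y)\,dy,\qquad\rho(q)=\int e^{-iqs}F_0(s)\,ds.
\end{gather*}
Then $\rho$ is a Schwartz function. By lemma \ref{two}, $\mu_\pm(q)=\int e^{-iqs}(0\mp is)^{-2h}F_0(s)ds$. In other words $\mu_\pm=\mc I_\pm^{2h}\rho$, where
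\begin{align*}
\mc I_\pm^\alpha\rho(q)=\frac1{\Gamma(\alpha)}\int_0^\infty\tau^{\alpha-1}\rho(q\mp\tau)\,d\tau,\qquad\mc I_\pm^0=1.
\end{align*}
Fix an integer $m\geq h$. The semigroup law for these fractional integrals gives the sum rule
\begin{align}\label{eq:sum}
\int_{-\infty}^K(K-q)^{2m-2h}\mu_+(q)\,dq+\int_K^\infty(q-K)^{2m-2h}\mu_-(q)\,dq=C_{m,h}\int(K-q)^{2m}\rho(q)\,dq,
\end{align}
where $C_{m,h}=\Gamma(2m+1-2h)/(2m)!$.

Both terms on the left are non-negative. The moments of $\rho$ are multiples of the $F_0^{(j)}(0)$. By lemma \ref{two} and proposition \ref{localV}, $|F_0^{(j)}(0)|\lesssim\eps^{1-j}\|\psi\|_{I,k}^2$ for $j\leq2m$, with $k=2m+1$. Using \eqref{eq:sum} at $\pm2K$, we get
\begin{align*}
\int_{-K}^K(\mu_++\mu_-)\lesssim\eps K^{2h}\|\psi\|^2_{I,k}\qquad(K\geq1/\eps).
\end{align*}
Write $f=f_0\int\hat f(q)e^{-iqx}dq$, where $|\hat f(q)|\lesssim\eps\|f\|_I(1+\eps|q|)^{-t}$. Take $t>h+\frac12$, and apply Cauchy--Schwarz on dyadic ranges of $q$. This proves the estimate for $\psi\in M$.

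For $\eps=1$ we have $\|\psi\|_{I,k}\lesssim\|(1+L_0)^k\psi\|$. A mode $w_n$ between irreducible modules is obtained by smearing with $\chi e^{inx}/2\pi$. So (F1) and a partition of unity give energy bounds for quasi-primary vectors. They follow for all vectors by differentiation in $x$. The estimate now extends to $\mc H_M^\infty$ by continuity.
\end{proof}

By continuity, \eqref{eq:braid} also holds for $\psi\in\mc H_M^\infty$.

\section{The extremal curve}\label{sec:ext}

Fix $m\geq1$. Let $\mc C$ be the set of periodic $1$-Lipschitz functions $\ell$ with $0<\ell\leq1/m$. Choose a smooth $\varphi\geq0$ with integral $1$ and support in $[-\frac12,\frac12]$, and put $\varphi_y=y^{-1}\varphi(\cdot/y)$. For $\ell\in\mc C$ define
\begin{align}\label{eq:reg}
\ell^\sharp(x)=\int_\Rbb dx'\int_0^{\ell(x')}\varphi_y(x-x')\,dy=\int_0^\infty(1_{\{\ell>y\}}*\varphi_y)(x)\,dy.
\end{align}
The last integrand is $1$ for $y<\frac23\ell(x)$ and $0$ for $y>2\ell(x)$. Hence $\ell^\sharp$ is smooth, with
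\begin{align}\label{eq:regest}
\tfrac23\ell\leq\ell^\sharp\leq2\ell,\qquad|\partial^j\ell^\sharp|\lesssim\ell^{1-j}.
\end{align}
Put $\gamma_\ell=x-i\ell^\sharp$.

\begin{pp}\label{ext}
Let $\psi=\psi_1\oplus\psi_2\neq0$, where $\psi_1,\psi_2$ are homogeneous vectors of energy at most $E$ in modules $M_1,M_2$. There is $\ell\in\mc C$ such that $\Psi=U_{\gamma_\ell}\psi$ is non-zero and has the following properties.

(a) $\int\ell^{-2}\lesssim E+m^2$.

(b) For each $k$, and each cell $I$ with centre $x_0$ and scale $\ell(x_0)$, we have $\|H_I^k\Psi\|\lesssim\|\Psi\|$.
\end{pp}

\begin{proof}
Apply lemma \ref{growth} along the segment $x-is\ell^\sharp$, with $\theta=\ell$ and $a=1$. This gives $\|U_{\gamma_\ell}\psi\|\leq\exp(C_1\int\ell^{-1})\|\psi\|$. For a constant $A>C_1$, to be chosen below, consider
\begin{align*}
\mc J(\ell)=\|U_{\gamma_\ell}\psi\|\exp\Big(-A\int\ell^{-1}\Big).
\end{align*}
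If $\ell$ is constant, then $U_{\gamma_\ell}=e^{-\ell^\sharp T(1)}$ and $\mc J(\ell)>0$. So $\int\ell^{-1}$ is bounded along a maximizing sequence. By the Lipschitz condition, that sequence is bounded away from $0$. By Arzel\`a--Ascoli and continuity, $\mc J$ has a maximizer $\ell\in\mc C$. Write $\gamma=\gamma_\ell$.

\emph{Proof of (a).} The functions $\ell_t=\ell+t(1-m\ell)$ belong to $\mc C$ for $0\leq t\leq1/m$. By \eqref{eq:reg},
\begin{align*}
\xi(x):=\partial_t\ell_t^\sharp(x)|_{t=0}=\int_\Rbb(1-m\ell(x'))\,\varphi_{\ell(x')}(x-x')\,dx'.
\end{align*}
The integrand vanishes unless $|x-x'|\leq\ell(x')/2$, in which case $\ell(x')\asymp\ell(x)$. So $0\leq\xi\leq C_2$ and $|\xi^{(j)}|\lesssim\ell^{-j}$.

The velocity of $\gamma_{\ell_t}$ at $t=0$ is $-iC_2/\gamma'-u$, where $u=-i(C_2-\xi)/\gamma'$. Lemma \ref{growth} applies to $u$, with $\theta=\ell$ and $a=0$. Since $U_\gamma\psi_1\perp U_\gamma\psi_2$, proposition \ref{annuli}-(b) gives
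\begin{align*}
\bk{T_\gamma(1/\gamma')\Psi|\Psi}=\bk{U_\gamma T(1)\psi|U_\gamma\psi}\leq E\|\Psi\|^2.
\end{align*}
Therefore
\begin{align*}
0\geq\partial_t\log\mc J(\ell_t)|_{t=0}\geq-C_2E-C_3\int\ell^{-2}+A\int(1-m\ell)\ell^{-2}.
\end{align*}
The constants $C_1,C_2,C_3$ do not depend on $A$. Choose $A>2C_3$ as well, and use $2m\ell^{-1}\leq\ell^{-2}+m^2$. This proves (a).

\emph{Proof of (b).} Put $\eps=\ell(x_0)$, $d(x)=\mathrm{dist}(x,x_0+2\pi\Zbb)$ and $\theta=\eps+d$, so that $\ell\leq\theta$. Define
\begin{align*}
\wtd\ell=\min\{\ell,\ \eps/10+d\}\in\mc C.
\end{align*}
Then $\int(\wtd\ell^{-1}-\ell^{-1})\leq\int((\eps/10+d)^{-1}-\theta^{-1})\leq2\log10$. Maximality gives
\begin{align}\label{eq:dent}
\|U_{\gamma_{\wtd\ell}}\,\psi\|\leq100^A\|\Psi\|.
\end{align}
We have $\ell/10\leq\wtd\ell\leq\ell$ and $\ell-\wtd\ell\leq\eps$, and $\ell\geq\theta/10$ wherever $\wtd\ell<\ell$. By \eqref{eq:reg}, the function $\Delta=\ell^\sharp-\wtd\ell^\sharp$ is non-negative and satisfies $|\Delta^{(j)}|\lesssim\eps\theta^{-j}$. On its support, $\ell\asymp\wtd\ell\asymp\theta$. By \eqref{eq:regest}, $\Delta\geq\eps/5$ and $\wtd\ell^\sharp\geq\eps/15$ on $\{d\leq\eps/10\}$.

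Let $D=\eps g_I\partial_x$. For complex $z$ with $|z|\leq z_0\leq1$, put
\begin{align*}
\gamma^z=\sum_{j=0}^k\frac{z^j}{j!}D^j\gamma.
\end{align*}
The difference $\gamma^z-\gamma$ is supported in $\{d\leq\eps/10\}$, and its $j$-th derivative is $O(|z|\eps^{1-j})$. Choose $z_0$ small, depending only on $k$. Then the segment from $\gamma_{\wtd\ell}$ to $\gamma^z$ consists of admissible curves $\gamma_s$, and its velocity $(-i\Delta+\gamma^z-\gamma)/\gamma_s'$ has non-positive imaginary part. Apply lemma \ref{growth} with $a=0$ and $B\asymp\eps$. Since $\eps\int\theta^{-2}\leq2$, this and \eqref{eq:dent} give $\|U_{\gamma^z}\psi\|\lesssim\|\Psi\|$.

The formula in proposition \ref{annuli}-(a) is complex linear in the velocity. So $U_{\gamma^z}\psi$ is holomorphic in $z$. The velocity is
\begin{align*}
u^z=\frac{\partial_z\gamma^z}{(\gamma^z)'}=\eps g_I-\frac{z^k}{k!}\,\frac{D^{k+1}\gamma}{(\gamma^z)'}.
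\end{align*}
The scalar $\beta(z)=T_{\gamma^z}(u^z)-T(u^z)$ is holomorphic and $O(1)$, because it is the integral of a function of size $O(\eps^{-1})$ over a set of length $O(\eps)$. Put $\Phi(z)=\exp(i\int_0^z\beta)U_{\gamma^z}\psi$. Then $\|\Phi(z)\|\lesssim\|\Psi\|$ and $\partial_z\Phi=-iT(u^z)\Phi$. Hence $\Phi^{(k)}(0)=(-iH_I)^k\Psi$, and Cauchy's estimate proves (b).
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

\begin{lm}\label{type}
Let $\xi_1,\dots,\xi_N$ and $\eta_1,\dots,\eta_N$ be vectors in two Hilbert spaces, with $\bk{\xi_j|\xi_i}=e^{2\pi ih}\bk{\eta_i|\eta_j}$ whenever $i<j$. Put $b_j^2=\|\xi_j\|^2+\|\eta_j\|^2$ and $p=1/(1-\delta(h))$. Then
\begin{align*}
\Big\|\sum_j\xi_j\Big\|\leq C_h\Big(\sum_jb_j^p\Big)^{1/p}.
\end{align*}
\end{lm}

\begin{proof}
Put $\beta=2\delta(h)$. Reversing the order if necessary, we may assume that $e^{2\pi ih}=e^{i\pi\beta}$. For $\beta=0$ use the triangle inequality. For $\beta=1$ we have $\|\sum\xi_j\|^2+\|\sum\eta_j\|^2=\sum b_j^2$.

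Let $0<\beta<1$. The bounded function
\begin{align*}
\omega(t)=\frac1\pi\int_0^\infty\frac{\tau^{-\beta}\,d\tau}{1+(t-\tau)^2}
\end{align*}
satisfies $\omega(t)\gtrsim(1+t^2)^{-1}$. Its Fourier transform is the integrable function
\begin{align*}
K(s)=\int\omega(t)e^{ist}dt=\Gamma(1-\beta)\,e^{i\pi(1-\beta)\mathrm{sgn}(s)/2}\,|s|^{\beta-1}e^{-|s|}.
\end{align*}
Note that $e^{i\pi\beta}K(s)+\ovl{K(s)}=0$ for $s>0$.

We may assume that all $b_j>0$. Divide $[0,1]$ into consecutive intervals $J_j$ of lengths $a_j=b_j^p/\sum_ib_i^p$. Let $e_j(t)$ be the mean of $e^{ist}$ over $s\in J_j$. Put $\xi(t)=\sum e_j(t)\xi_j$ and $\eta(t)=\sum e_j(t)\eta_j$. The number $K_{ji}=\int\omega e_j\ovl{e_i}$ is the mean of $K(s-s')$ over $J_j\times J_i$. So $e^{i\pi\beta}K_{ji}+K_{ij}=0$ for $i<j$, and the off-diagonal terms cancel in
\begin{align*}
\int\omega(t)\big(\|\xi(t)\|^2+\|\eta(t)\|^2\big)dt=\sum_jK_{jj}b_j^2\lesssim\sum_ja_j^{\beta-1}b_j^2=\Big(\sum_jb_j^p\Big)^{2/p}.
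\end{align*}
Choose a Schwartz function $\zeta$ with $\int\zeta(t)e^{ist}dt=1$ for $s\in[0,1]$. Then $\sum\xi_j=\int\zeta(t)\xi(t)dt$. Since $\int|\zeta|^2/\omega<\infty$, Cauchy--Schwarz finishes the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We may assume that the charge space $W$, the source space $M_1$ and the target space $M_2$ are irreducible. The mode $w_n$ maps different energy subspaces to orthogonal ones. So it suffices to bound its norm $\kappa$ on the subspace of energy $E$, and we may assume $\kappa>0$. Choose homogeneous unit vectors with
\begin{align*}
w_n\psi_1=\kappa\psi_2,\qquad w_n^*\psi_2=\kappa\psi_1,
\end{align*}
where $\psi_1$ has energy $E$. Put $E'=1+n^2+E$. Apply proposition \ref{ext} to $\psi_1\oplus\psi_2$ with $m=1+|n|$. We get $\ell$, $\gamma=\gamma_\ell$ and $\Psi=\Psi_1\oplus\Psi_2$, with $\int\ell^{-2}\lesssim E'$ and
\begin{align}\label{eq:sing}
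\kappa\|\Psi\|\leq\|U_\gamma w_n\psi_1\|+\|U_\gamma w_n^*\psi_2\|.
\end{align}
We estimate the first term, using only that $w\in W^{\leq h}$. By (F2), the same estimate applies to the second.

Put $x_1=0$, $\eps_j=\ell(x_j)$ and $x_{j+1}=x_j+\eps_j/100$, stopping at the last $x_N<2\pi$. Let $I_j$ be the cell with centre $x_j$ and scale $\eps_j$. Since $\ell$ is $1$-Lipschitz, these cells form a Whitney covering of the circle. So there are $\chi_j$ supported in $I_j$, with $\|\chi_j\|_{I_j}\lesssim1$, such that $\chi=\sum\chi_j$ is as in proposition \ref{annuli}-(c). The cells split into a bounded number of families with the following property: in each family, the $g_{I_j}$ have disjoint supports and the cells lie in an interval of length less than $2\pi$.

By proposition \ref{annuli}-(c) and (F1),
\begin{align}\label{eq:cells}
\|U_\gamma w_n\psi_1\|\lesssim\Big\|\sum_j\mc L\big[\chi_j\cdot(e^{inx}w)_\gamma\big]\Psi_1\Big\|.
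\end{align}
We have $|\gamma'|\asymp1$ and $|\gamma^{(i+1)}|\lesssim\ell^{-i}$. Since $|n|\ell\leq1$, the $i$-th derivative of $e^{in\gamma}$ is $O(\ell^{-i})$. The part of $\mc R(\gamma_x)^{-1}$ that lowers the $\sL_0$-weight by $e$ is a power of $\gamma'$ times a polynomial in the $\gamma^{(i+1)}/\gamma'$. This polynomial has weighted degree $e$, where $\gamma^{(i+1)}/\gamma'$ has weight $i$.

The space $W^{\leq h}$ has a basis of vectors $(L_{-1}+L_0)^iw^a$, where $w^a$ is quasi-primary of weight $h_a\in h+\Zbb$ and $h_a+i\leq h$. Expanding in this basis and integrating by parts, we find
\begin{align*}
\mc L\big[\chi_j\cdot(e^{inx}w)_\gamma\big]=\sum_a\phi^a(f_j^a),\qquad\|f_j^a\|_{I_j}\lesssim\eps_j^{h_a-h}.
\end{align*}
Here $\phi^a(x)=\mc L[w^a,x]$, and $f^a_j$ is supported in $I_j$. Propositions \ref{local} and \ref{ext}-(b) give
\begin{align*}
\|\phi^a(f_j^a)\Psi_1\|+\|\ovl{\phi^a}(\ovl{f_j^a})\Psi_1\|\lesssim\eps_j^{1-h}\|\Psi\|.
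\end{align*}
For each $a$ and each family of cells, \eqref{eq:braid} allows us to apply lemma \ref{type}. Put $s=1+(h-1)p$, so that $s/p=h-\delta(h)\geq0$. Dividing \eqref{eq:sing} by $\|\Psi\|$, we obtain
\begin{align*}
\kappa\lesssim\Big(\sum_j\eps_j^{(1-h)p}\Big)^{1/p}\lesssim\Big(\int\ell^{-s}\Big)^{1/p}.
\end{align*}
If $s\leq2$, H\"older's inequality gives $\int\ell^{-s}\lesssim E'^{s/2}$, and so $\kappa\lesssim E'^{(h-\delta(h))/2}$. If $s\geq2$, use that $1/\min\ell\lesssim\int\ell^{-2}\lesssim E'$ by the Lipschitz condition. Then $\int\ell^{-s}\lesssim E'^{s-1}$, and so $\kappa\lesssim E'^{h-1}$.
\end{proof}

\section{Lower bounds and the case $F_4$}\label{sec:lower}

Let $w$ be primary of weight $h$, and put $\phi(x)=\mc Y[w,x]$. Suppose that this field has order $r$. For each fixed $f\in C^\infty_c(\Rbb)$ and all real curves $\sigma$, proposition \ref{annuli}-(c) gives
\begin{align}\label{eq:cov}
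\|\phi((f\circ\sigma)\sigma'^{1-h})\psi\|\leq C_f\|(1+L_0)^rU_\sigma^{-1}\psi\|.
\end{align}
The constant depends on $f$ only through its support and finitely many of its derivatives.

\subsubsection*{Proof of theorem \ref{sharp}-(a)}

Suppose $r<h-1$. Choose $f$ supported in $(-\pi,\pi)$ with $f(0)=1$, and take $\sigma$ from the proof of proposition \ref{localV}. Fix $\eps$ and finite energy vectors $\psi,\psi'$. As $\eta\to0$ we have $R\to\infty$, and $\sigma\to0$ on $(-\frac\eps{10},\frac\eps{10})$. By \eqref{eq:straight} and H\"older's inequality, the right side of \eqref{eq:cov} is $O(R^r)$. Also $\sigma'^{1-h}=(Rg)^{h-1}$. Dividing by $R^{h-1}$ and passing to the limit, we get
\begin{align*}
\int_{-\pi}^\pi g_I(x)^{h-1}\bk{\phi(x)\psi|\psi'}\,dx=0.
\end{align*}
Letting $\eps\to0$ gives $\bk{\phi(0)\psi|\psi'}=0$. Hence $\mc Y(w,z)=0$. The last assertion of (a) follows from theorem \ref{main}. \qed

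\subsubsection*{The range $\frac12<h<1$}

Fix a smooth $f\geq0$ with integral $1$ and support in $[-\frac1{50},\frac1{50}]$. For small $\eps$ and integers $|j|\leq1/\eps$, put $f_j(x)=f(x/\eps-j)$.

\begin{lm}\label{diag}
Let $\phi(x)=\mc Y[w,x]$, where $W$ is irreducible and $w\neq0$ is primary of weight $h\leq\frac12$. For small $\eps$ and arbitrary bounded operators $B_j$ between two Hilbert spaces,
\begin{align*}
\Big\|\sum_jB_j\otimes\phi(f_j)\Big\|\lesssim\eps^{1-2h}\sup_{|z_j|\leq1}\Big\|\sum_jz_jB_j\Big\|.
\end{align*}
\end{lm}

\begin{proof}
Put $D_j=\mc L[f_jw]$. Apply theorem \ref{main} and \eqref{eq:cov}, with $\sigma(x)=x/\eps-j$ on the support of $f_j$. This gives $\|D_j\|\lesssim\eps^{1-h}$.

Let $X_k$ be representatives of the irreducible modules, with quantum dimensions $d_k$. On $\bigoplus_k\mc H_{X_k}\otimes\ovl{\mc H_{X_k}}$ define
\begin{align*}
\Phi_j=\sum_{k,l}\sqrt{d_l/d_k}\sum_ttD_j\otimes\ovl{tD_j}.
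\end{align*}
Here $t$ runs over an orthonormal basis of $\Hom(W\boxtimes X_l,X_k)$, for the inner product $ts^*$. Then $\Theta:=\max\|\Phi_j\|\lesssim\eps^{2-2h}$.

Let $i\neq j$. The $(k,l)$ block of $\Phi_j\Phi_i$ is $\sqrt{d_l/d_k}\sum_ssD_jD_i\otimes\ovl{sD_jD_i}$, where $s$ runs over an orthonormal basis of $\Hom(W\boxtimes W\boxtimes X_l,X_k)$. This sum is independent of the basis. So (F3) and the unitarity of $\Bbr$ give $\Phi_j\Phi_i=\Phi_i\Phi_j$.

By (F2), $(tD_j)^*$ equals $t^\dagger\mc L[f_j\ovl w]$ up to a fixed phase, where $t^\dagger=(\ev\otimes1)(1\otimes t^*)$. Now $t^\dagger(s^\dagger)^*$ is the partial trace of $t^*s$ over $W$, which is a fixed positive multiple of $(d_k/d_l)st^*$. Hence $\Phi_j^*$ is a multiple of the operator built in the same way from $\ovl w$. The preceding argument then gives $\Phi_j^*\Phi_i=\Phi_i\Phi_j^*$.

For $z$ in the torus $\{|z_j|=1\}$, the Riesz product
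\begin{align*}
\Pi(z)=\prod_j\Big(1+\frac{\ovl{z_j}\Phi_j+z_j\Phi_j^*}{2\Theta}\Big)
\end{align*}
is therefore positive. For the Haar probability measure, $\int\Pi=1$ and $\int z_j\Pi=\Phi_j/2\Theta$. It follows that $\|\sum B_j\otimes\Phi_j\|\leq2\Theta\sup\|\sum z_jB_j\|$.

Fix homogeneous $\xi\in X_l$ and $\xi'\in X_k$, with energy difference $n$. Take the corresponding matrix element of $\Phi_j$ in its second tensor factor. The result is $\sqrt{d_l/d_k}\int f_je^{inx}dx\cdot t_0D_j$, where $t_0=\sum_t\ovl{\bk{t\mc L[w,0]\xi|\xi'}}\,t$. For small $\eps$ the scalar factors have modulus $\asymp\eps$, and they can be absorbed into the $B_j$. This proves the lemma for $\mc Y=t_0\mc L$. Since $W$ is irreducible, no non-zero intertwining operator vanishes at $w$. So the morphisms $t_0$ span $\Hom(W\boxtimes X_l,X_k)$, and the lemma follows from (F1).
\end{proof}

We will need vectors on which a current is large. Let $J\neq0$ lie in a simple Lie algebra $\fk k$ with highest root $\vartheta$. By affine Weyl symmetry, $V^k_{\fk k}$ contains a vector of energy $kN^2$ and weight $kN\vartheta$ for each integer $N\geq1$. The orbit of $\vartheta$ under the compact group spans $\fk k$. So there are homogeneous unit vectors $\Psi$ with
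\begin{align}\label{eq:large}
L_0\Psi=kN^2\Psi,\qquad|\bk{J_0\Psi|\Psi}|\gtrsim N.
\end{align}

\begin{pp}\label{lower}
Let $V'$ satisfy the same assumptions as $V$. Let $w\in W$ and $w'\in W'$ be primary vectors in irreducible modules of $V$ and $V'$, of weights $h\in(\frac12,1)$ and $h'=1-h$. Suppose that a unitary conformal extension $\wtd V$ of $V\otimes V'$ contains $W\otimes W'$, and that $J=w\otimes w'$ is a non-zero element of a simple unitary Lie subalgebra of $\wtd V(1)$. Then $\ord(w)=h-\frac12$.
\end{pp}

\begin{proof}
\emph{Step 1.} Every intertwining field with quasi-primary charge $w$ of weight $h\leq1$ satisfies
\begin{align}\label{eq:ann}
\sum_{n>0}n^{2-2h}\|w_n\psi\|^2\lesssim\|(1+L_0)^{1/2}\psi\|^2.
\end{align}
By orthogonality and (F1), it suffices to check this for $\mc L$ and homogeneous $\psi$. Use \eqref{eq:sum} with $\eps=m=K=1$. We have $\mu_+(q)=\sum_n|\int f_0e^{-i(n+q)x}dx|^2\|w_n\psi\|^2$, so the left side of \eqref{eq:sum} dominates that of \eqref{eq:ann}. The right side involves only zero modes of vectors in $V^{\leq2}$. These have order $1$ by theorem \ref{main}. This proves \eqref{eq:ann}.

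\emph{Step 2.} By \cite[Thm.~2.10]{ADL05}, the vertex operator of $J$ on $\wtd V$ is a finite sum of tensor products $\phi(x)\otimes\phi'(x)$ of intertwining fields with charges $w,w'$. Apply \eqref{eq:large}, and put $E=kN^2$. For one of these finitely many products, there are vectors $\Psi_1,\Psi_2$ of norm at most $1$ and total energy $E$ such that
\begin{align*}
G(x-y)=\bk{(\phi(x)\otimes\phi'(y))\Psi_1|\Psi_2}
\end{align*}
satisfies $|G(0)|\gtrsim N$. Here $G(s)=\sum c_ne^{-ins}$, with $c_n=\bk{(w_n\otimes w'_{-n})\Psi_1|\Psi_2}$.

For $n>0$ write $c_n=\bk{(w_n\otimes1)\Psi_1|(1\otimes(w'_{-n})^*)\Psi_2}$ and $n=n^{1-h}n^{1-h'}$. For $n<0$ exchange the roles of the two factors. Cauchy--Schwarz and \eqref{eq:ann}, applied to the fields and their adjoints, give $\sum|nc_n|\lesssim N^2$. So $|G(s)-G(0)|\lesssim N^2|s|$. Taking $\eps=c_1/N$ with a small fixed $c_1>0$, we get
\begin{align}\label{eq:low}
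\Big\|\sum_j\phi(f_j)P_E\otimes\phi'(f_j)\Big\|\gtrsim\eps^{-1}\cdot\eps^2N\gtrsim1.
\end{align}

\emph{Step 3.} Suppose that all fields with charge $w$ have order $r\leq\frac12$. We claim that
\begin{align}\label{eq:phases}
\Big\|\sum_jz_j\phi(f_j)P_E\Big\|\lesssim N^{2r}\qquad(|z_j|\leq1).
\end{align}
By linearity we may assume that $f_*=\sum z_jf_j$ is real, and that $\|f_*\|_\infty$ is at most a small fixed constant. Define a real curve by $\sigma(0)=0$ and $\sigma'^{1-h}=a(1+f_*)$ on $[-\pi,\pi]$, where $a>0$ is the normalizing constant. Then $|\sigma'-1|\leq\frac1{10}$ and $|\sigma''|\lesssim N$.

Fix a smooth $\chi$ supported in $[-2,2]$ and equal to $1$ on $[-\frac32,\frac32]$. Then
\begin{align*}
(\chi\circ\sigma)\sigma'^{1-h}=a(\chi\circ\sigma+f_*).
\end{align*}
The derivatives of $\chi\circ\sigma$ are bounded independently of $N$, since $\sigma$ is affine wherever $\chi\circ\sigma$ is non-constant. So $\|\phi(\chi\circ\sigma)P_E\|\lesssim N^{2r}$.

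Let $\psi=P_E\psi$ be a unit vector. Proposition \ref{annuli}-(b), together with \eqref{eq:qei} for $2-1/\sigma'$, gives $\bk{L_0U_\sigma^{-1}\psi|U_\sigma^{-1}\psi}\lesssim N^2$. By Jensen's inequality, $\|(1+L_0)^rU_\sigma^{-1}\psi\|\lesssim N^{2r}$. Now \eqref{eq:cov} proves \eqref{eq:phases}.

Finally, apply lemma \ref{diag} to $\phi'$. With \eqref{eq:low} and \eqref{eq:phases}, it gives $1\lesssim N^{2h'-1+2r}$ for all large $N$. So $r\geq h-\frac12$. The opposite inequality for $\ord(w)$ is theorem \ref{main}.
\end{proof}

\subsubsection*{Proof of theorem \ref{sharp}-(b)}

For rational $h>0$, choose $\alpha$ with $(\alpha|\alpha)=2h$, and let $q$ be the denominator of $h$. Then $\Gamma=\Zbb q\alpha$ is an even lattice, and $e^\alpha\in V_{\alpha+\Gamma}$ is primary of weight $h$. For $h=0$ take the vacuum vector. By (a), this settles the case $h\notin(\frac12,\frac32)$.

For $\frac12<h<1$, construct $\alpha',\Gamma'$ in the same way from $1-h$. The lattice $(\Gamma\oplus\Gamma')+\Zbb(\alpha,\alpha')$ is even, and $(\alpha,\alpha')$ is one of its roots. So proposition \ref{lower} applies to $e^\alpha\otimes e^{\alpha'}$.

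For $1\leq h<\frac32$, construct $\alpha,\Gamma$ from $h-1$, omitting this factor if $h=1$. Use the lattice VOA $V^1_{\fk{sl}_2}\otimes V_\Gamma$, the vector $w=J\otimes e^\alpha$ with $0\neq J\in\fk{sl}_2$, and the creation operator. With $\Psi$ as in \eqref{eq:large},
\begin{align*}
|\bk{w_{1-h}(\Psi\otimes\Omega)|\Psi\otimes e^\alpha}|=|\bk{J_0\Psi|\Psi}|\gtrsim N.
\end{align*}
Since $\Psi\otimes\Omega$ has energy $N^2$, we get $\ord(w)\geq\frac12$. \qed

\subsubsection*{Proof of theorem \ref{sharp}-(c)}

The conformal weight is $h=6/(l+9)$. For $l\geq3$ it is at most $\frac12$, and theorem \ref{main} applies. For $l=1,2$ it is $\frac35$ and $\frac6{11}$, and we use the conformal embeddings
\begin{align*}
V^1_{\fk f_4}\otimes V^1_{\fk g_2}&\subset V^1_{\fk e_8},\\
V^2_{\fk f_4}\otimes\big(\mathrm{Vir}^{52/55}\otimes V^1_{\fk g_2}\big)&\subset V^1_{\fk f_4}\otimes V^1_{\fk e_8}.
\end{align*}
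The second comes from the first and the diagonal embedding $V^2_{\fk f_4}\subset V^1_{\fk f_4}\otimes V^1_{\fk f_4}$. The coset central charge of the latter is $\frac{52}5-\frac{104}{11}=\frac{52}{55}<1$.

Write either embedding as $V^l_{\fk f_4}\otimes V'\subset\wtd V$. Recall that $\fk e_8=(52,1)\oplus(1,14)\oplus(26,7)$. So in both cases the $L_{\fk f_4}(\lambda_4)$-isotypic component of $\wtd V(1)$ is $(26,7)\subset\fk e_8$. It is orthogonal to the $\fk f_4$-currents, hence killed by their positive modes. Therefore $\wtd V$ contains an irreducible submodule $L_{\fk f_4}(\lambda_4,l)\otimes W'$ and a non-zero vector $w\otimes w'\in\fk e_8$. The vector $w'$ has weight $1-h<1$, so it is primary. Proposition \ref{lower} gives $\ord(w)=h-\frac12$, which is $\frac1{10}$ for $l=1$ and $\frac1{22}$ for $l=2$. \qed

\section{A field of smaller order}

\begin{pp}\label{small}
Let $w$ be a primary vector of weight $1$ in an irreducible module $W$. If $W\boxtimes W$ has no non-zero vector of integral weight, then $\ord(w)<\frac12$.
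\end{pp}

\begin{proof}
On $W\boxtimes W$ we have $\Bbr^2=e^{\pm2\pi iL_0}$. So $\Bbr-1$ is invertible. We return to \eqref{eq:cells}. The summands are now $D_j\Psi_1$, where $D_j=\mc L[\chi_je^{in\gamma}w]$. Their number satisfies $N\lesssim\int\ell^{-1}\lesssim E'^{1/2}$. We restrict attention to one family of cells.

Let $e^{itH_{I_j}}$ be the unitary group given by appendix \ref{app}; it preserves smooth vectors. Fix $\zeta\in C_c^\infty(\Rbb)$ with integral $1$. For $K\geq1$ put
\begin{align*}
Q_j=\int\zeta(t)e^{itH_{I_j}/K}dt,\qquad A_j=D_jQ_j.
\end{align*}
Then $\|H_{I_j}^iQ_j\|\lesssim K^i$ and $\|H_{I_j}^i(1-Q_j)\Psi_1\|\lesssim K^{-1}\|H_{I_j}^{i+1}\Psi_1\|$. Propositions \ref{local} and \ref{ext}-(b) give
\begin{align}\label{eq:trunc}
\|A_j\|\lesssim K^k,\qquad\|(D_j-A_j)\Psi_1\|\lesssim K^{-1}\|\Psi\|.
\end{align}
By naturality, the first bound is uniform over all source modules.

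For $i\neq j$, the operator $H_{I_j}$ commutes with $D_i$, $D_i^*$ and $H_{I_i}$. By uniqueness for the evolution equation, so does $Q_j$. Hence (F3) gives $A_jA_i=\Bbr A_iA_j$ for $i<j$, where we abbreviate $\Bbr\otimes1$ to $\Bbr$. Moreover, $A_i^*A_{i'}$ commutes with $A_j$ if $i,i'<j$. To see this, write $D_i^*D_{i'}$ as $(\ev\otimes1)$ times a product of two fields by (F2). Then apply (F3) twice, and use the naturality of the braiding with respect to $\ev$.

Let $S_1,S_2,S_3$ be sums of the $A_j$ over three consecutive blocks, rescaled by a common factor to have norm at most $1$ on all modules. We claim that $\|S_1+S_2+S_3\|\leq3-\eta_0$, where $\eta_0\in(0,1)$ depends only on $W$. Suppose that the norm exceeds $3-\eta$, and write $\approx$ for equality up to $O(\sqrt\eta)$. There are unit vectors $\xi,\xi'$ with $S_j\xi\approx\xi'$ and $S_j^*\xi'\approx\xi$ for $j=1,2,3$. Put $\xi_j=S_j\xi'$. For $i<j$,
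\begin{align*}
\xi_j\approx S_jS_i\xi=\Bbr S_iS_j\xi\approx\Bbr\xi_i.
\end{align*}
So $\xi_2\approx\Bbr\xi_1\approx\xi_3\approx\Bbr\xi_2$. This forces $\xi_2\approx0$, and then $\xi_1\approx0$. On the other hand,
\begin{align*}
\|\xi_1\|^2\approx\bk{S_1^*S_1S_2\xi|S_2\xi}=\bk{S_2S_1^*S_1\xi|S_2\xi}\approx1.
\end{align*}
For small $\eta$ this is a contradiction, which proves the claim.

Iterating the claim gives $\|\sum A_j\|\lesssim N^\tau K^k$, with $\tau=\log_3(3-\eta_0)<1$. Choose $K=N^{(1-\tau)/(k+1)}$ and use \eqref{eq:trunc}. Then \eqref{eq:cells} is $\lesssim N^{\tau'}\|\Psi\|$, where $\tau'=1-\frac{1-\tau}{k+1}<1$. The same argument applies to $\ovl w$. After increasing $\tau'<1$ if necessary, \eqref{eq:sing} gives $\kappa\lesssim E'^{\tau'/2}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{sharp}-(d)]
Consider the $V^7_{\fk{sl}_9}$-module of a partition with $n$ boxes and total content $e$. Its conformal weight is $(9n-n^2/9+2e)/32$. For the partition $(3)$ this equals $1$. The summands of the fusion square are among $(6),(5,1),(4,2),(3,3)$. Their conformal weights are $\frac52,\frac{17}8,\frac{15}8,\frac74$. None is an integer, so proposition \ref{small} applies.
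\end{proof}

\appendix
\section{Proof of proposition \ref{annuli}}\label{app}

Let $u_s$ be a smooth family of periodic functions with $\im u_s\leq0$, and put $D=1+L_0$. The operator $T(u)D^{-1}$ is bounded \cite{GW85}, and $[D,T(u)]=iT(u')$. So $[D^k,T(u)]D^{-k}$ is bounded too. Together with \eqref{eq:qei}, this gives
\begin{align*}
\re\bk{-iD^kT(u_s)\psi|D^k\psi}\leq C_k\|D^k\psi\|^2,
\end{align*}
where $C_k$ depends on finitely many derivatives of $u_s$. The same bound holds for $P_ET(u_s)P_E$.

Thus, for $\psi\in\mc H_M^\infty$, the solutions of the truncated equations with initial value $P_E\psi$ are bounded in every norm $\|D^k\cdot\|$, uniformly in $E$. So are their $s$-derivatives. Since $D^{-1}$ is compact, a subsequence converges to a solution in $\mc H_M^\infty$ of $\partial_s\Psi=-iT(u_s)\Psi$. Gronwall's inequality gives uniqueness. Duhamel's formula gives continuous dependence on $u$ and differentiability in parameters. For real $u_s$, the evolution is isometric and can be run backwards.

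Adding a scalar to the generator changes none of this. We define $U_\gamma\psi$ as the value at $s=1$ of the solution of
\begin{align}\label{eq:ode}
\partial_s\Psi=-iT_{\gamma_s}(u_s)\Psi,\qquad\Psi_0=\psi,
\end{align}
along the segment from the identity to $\gamma$.

Consider a two-parameter family of curves, with velocities $u_1,u_2$, and put $A=\gamma''/\gamma'$. Direct differentiation gives $\partial_jA=(u_j'+u_jA)'$ and $\partial_1u_2-\partial_2u_1=u_1u_2'-u_2u_1'$. Integrating by parts,
\begin{align*}
\partial_1\int u_2'A-\partial_2\int u_1'A=2\int u_1''u_2'.
\end{align*}
The Virasoro relations read $-i[T(u_1),T(u_2)]=T(u_1u_2'-u_2u_1')-\frac c{24\pi}\int u_1''u_2'$. Hence
\begin{align}\label{eq:flat}
\partial_1T_\gamma(u_2)-\partial_2T_\gamma(u_1)=-i[T_\gamma(u_1),T_\gamma(u_2)].
\end{align}

For (a), apply \eqref{eq:flat} to $(1-s)x+s\gamma_t$. It shows that $\partial_t\Psi+iT_\gamma(u_2)\Psi$ solves \eqref{eq:ode} with initial value $0$, and so vanishes. For (b), apply it to $\gamma_s+t$. It shows that $T_{\gamma_s}(1/\gamma_s')\Psi_s$ solves \eqref{eq:ode} with initial value $T(1)\psi$.

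For (c), note that along the segment
\begin{align*}
\partial_s(f(\gamma)\gamma')=(uf(\gamma)\gamma')',\qquad(\partial_s-u\partial_x)\gamma_x(t)=(u(x+t)-u(x))\,\partial_t\gamma_x(t).
\end{align*}
The second identity gives $(\partial_s-u\partial_x)\mc R(\gamma_x)=\mc R(\gamma_x)\sL(u)$. So $\ff_s=(fw)_{\gamma_s}$ satisfies $\partial_s\ff_s=(u\ff_s)'-\sL(u)\ff_s$. By \eqref{eq:comm}, $\mc Y[\ff_s]\Psi_s$ solves \eqref{eq:ode} in the target module. Uniqueness proves the first formula in (c). For $f=e^{inx}$ and irreducible modules, $\mc Y[\ff_s(x),x]$ is periodic in $x$. Integrating over one period, the same argument proves the second formula. \qed

\end{document}
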